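\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HC}{H(\mathbb{C})}

\begin{document}

\title{Hypercyclic subspaces of weighted shifts up to isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Menet characterized the weighted shifts that have a hypercyclic subspace on a class of K\"othe sequence spaces. We determine which Fr\'echet spaces these subspaces can be. For a mixing shift on $l^p$, on $c_0$ or on a nuclear power series space of infinite type, they are exactly the spaces fixed by certain diagonal operators built from the weights. For the other hypercyclic shifts the same description holds along any sequence of the Hypercyclicity Criterion, and an example shows that it can miss some of the remaining hypercyclic subspaces. We also classify the hypercyclic subspaces of $P(D)$ on $\HC$, for every non-constant polynomial $P$, by an inequality between their seminorms. None of them contains a copy of $\HC$, although $\HC$ is the direct sum of two of them.
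\end{abstract}
\maketitle

\section*{Introduction}

Let $T$ be an operator on a separable Fr\'echet space $X$ and $\Omega$ an infinite subset of $\N=\{1,2,\dots\}$. A vector $x$ is hypercyclic along $\Omega$ if $\{T^nx:n\in\Omega\}$ is dense. A hypercyclic subspace along $\Omega$ is a closed infinite-dimensional subspace whose non-zero vectors all have this property. When $\Omega=\N$ we do not mention it. We say that $T$ satisfies the Hypercyclicity Criterion along $\Omega$ if there are dense sets $X_0,Y_0\subset X$ such that, as $n\to\infty$ in $\Omega$, we have $T^nx\to0$ for each $x\in X_0$, and for each $y\in Y_0$ there are vectors $x^{(n)}\to0$ with $T^nx^{(n)}\to y$.

Since the first examples of Bernal and Montes \cite{Bernal}, work on hypercyclic subspaces has centred on their existence. On complex Banach spaces this is decided by the essential spectrum, as shown by Gonz\'alez, Le\'on and Montes \cite{Gonzalez} for weakly mixing operators and by Barbosa \cite{Barbosa} for all hypercyclic operators. On Fr\'echet spaces, criteria are given in \cite{Bonet,Petersson,Menet,Menet2}, and for weighted shifts Menet \cite{Menet} found an explicit answer.

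To state it, let $A=(a_{j,k})_{j\ge1,k\ge0}$ be a positive matrix that is non-decreasing in $j$. The K\"othe spaces $\lambda^p(A)$, $1\le p<\infty$, and $c_0(A)$ consist of the real or complex sequences $x$ such that $(a_{j,k}x_k)_k$ lies in $l^p$, respectively $c_0$, for every $j$. The norm of that sequence is denoted by $p_j(x)$. A weighted shift is an operator given by $B_we_0=0$ and $B_we_k=w_ke_{k-1}$, with $w_k\ne0$. We put $W_k=w_1\cdots w_k$ and $W_0=1$, so that $B_w^ne_k=(W_k/W_{k-n})e_{k-n}$ for $k\ge n$. We mainly consider matrices such that
\begin{equation}\label{G}
a_{1,k}=1,\qquad a_{j,k}\le a_{j,k+1},\qquad \forall j\ \exists m:\ \sup_k\frac{a_{j,k}^2}{a_{m,k}}<\infty .
\end{equation}
Up to the harmless normalization of the first row, this is the sufficient condition for Menet's hypothesis given in \cite[Remark 4.10]{Menet}. It covers $l^p$, $c_0$, the space $\HC$ of entire functions, the space $s$ of rapidly decreasing sequences and all power series spaces of infinite type.

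\begin{theorem}[{\cite[Theorem 4.5]{Menet}}]\label{menet}
Let $X=\lambda^p(A)$ or $c_0(A)$, where $A$ satisfies \eqref{G}. A hypercyclic weighted shift $B_w$ on $X$ has a hypercyclic subspace if and only if, for some $m$,
\[\sup_{n\ge1}\inf_{k\ge n}\frac{|W_k/W_{k-n}|}{a_{m,k}}<\infty .\]
\end{theorem}

This theorem tells us whether the family of hypercyclic subspaces is empty. Our aim is to describe its members up to isomorphism, a problem that does not seem to have been studied before. For an infinite set $\Gamma\subset\N$, let
\[v_k=\max\big(\{1\}\cup\{|W_k/W_{k-n}|:n\in\Gamma,\ n\le k\}\big),\qquad \Delta_\Gamma x=(x_k/v_k)_{k\ge0}.\]
An operator \emph{fixes a copy} of $Z$ if its restriction to some closed subspace isomorphic to $Z$ is an isomorphism onto its range.

\begin{theorem}\label{main}
Let $X=\lambda^p(A)$ or $c_0(A)$, where $A$ satisfies \eqref{G}, and let $B_w$ be a weighted shift on $X$ satisfying the Hypercyclicity Criterion along $\Omega$. If $A$ has an unbounded row, assume that $\sum_{n\in\Omega}1/a_{j,n}<\infty$ for some $j$. For an infinite-dimensional Fr\'echet space $Z$, the following are equivalent:
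\begin{enumerate}[\upshape (1)]
\item $Z$ is isomorphic to a hypercyclic subspace for $B_w$ along $\Omega$;
\item there are an infinite set $\Gamma\subset\Omega$ and a closed subspace $M$ isomorphic to $Z$ such that $B_w^nx\to0$ along $\Gamma$ for all $x\in M$;
\item there is an infinite set $\Gamma\subset\Omega$ such that $\Delta_\Gamma$ fixes a copy of $Z$.
\end{enumerate}
\end{theorem}

Every hypercyclic weighted shift on $X$ admits such a set $\Omega$. If $B_w$ is mixing and $X$ is $l^p$, $c_0$ or nuclear, we can take $\Omega=\N$, and the theorem then describes all the hypercyclic subspaces.

The first section contains two criteria for general operators, and Theorem \ref{main} is proved in the second. In the third section we turn (3) into an explicit condition on the weights when $X$ and $Z$ are power series spaces. Here $\Lambda_\infty(\alpha)=\lambda^1((e^{j\alpha_i})_{j,i})$, where $1\le\alpha_0\le\alpha_1\le\cdots$ and $\alpha_i\to\infty$.

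The fourth section is devoted to the differentiation operator $D$ on $\HC$ and its relatives. Shkarin \cite{Shkarin} showed that $D$ has a hypercyclic subspace, and Menet \cite{Menet} extended this to $P(D)$. We obtain a classification in which the operator no longer appears.

\begin{theorem}\label{mainD}
Let $P$ be a non-constant polynomial. An infinite-dimensional Fr\'echet space $Z$ is isomorphic to a hypercyclic subspace for $P(D)$ if and only if it is isomorphic to a closed subspace of $\HC$ and has the following property. There are a continuous seminorm $p_0$ and an infinite set $\Gamma\subset\N$ such that, for every continuous seminorm $q$, there are a continuous seminorm $p$ and $C,\varepsilon>0$ with
\[q(z)\le C^np_0(z)+(n!)^{-\varepsilon}p(z)\qquad(z\in Z,\ n\in\Gamma).\]
The space $\Lambda_\infty(\alpha)$ occurs if and only if
\begin{equation}\label{alphaD}
\inf_i\frac{\alpha_i}{i+1}>0\qquad\text{and}\qquad\limsup_{i\to\infty}\frac{\alpha_{i+1}}{\alpha_i\log\alpha_i}>0 .
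\end{equation}
\end{theorem}

One would like the spaces of Theorem \ref{main}, as $\Omega$ varies, to account for all hypercyclic subspaces of every hypercyclic weighted shift. In the fifth section we show that this is false on $\HC$. We do not have a complete classification for shifts that are not mixing.

\section{Two criteria for a given subspace}

Montes' criterion \cite{Montes} produces a hypercyclic subspace from a closed subspace on which some iterates tend to $0$. We need a version that preserves the isomorphism type. It is essentially known: perturbing the identity is the idea of Chan \cite{Chan}, carried over to Fr\'echet spaces in \cite{Bonet}. We include a direct proof.

\begin{prop}\label{suff}
Let $X$ be a separable Fr\'echet space whose topology is given by an increasing sequence of norms $(p_j)_{j\ge1}$. Let $T$ satisfy the Hypercyclicity Criterion along $\Omega$, and let $\Gamma_1,\Gamma_2,\dots$ be infinite subsets of $\Omega$. Then there is an automorphism $I+V$ of $X$, with
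\begin{equation}\label{small}
p_1(Vx)\le\tfrac12p_1(x),\qquad p_j(Vx)\le C_jp_1(x)\quad(j\ge1),
\end{equation}
such that $x+Vx$ is hypercyclic along $\Omega$ whenever $x\ne0$ and, for each $j$, $p_j(T^nx)\to0$ along $\Gamma_j$.
\end{prop}

\begin{proof}
Any linear map $V$ satisfying \eqref{small} has $p_j(V^ix)\le C_j2^{1-i}p_1(x)$ for $i\ge1$. The Neumann series then shows that $I+V$ is an automorphism.

Since $(X,p_1)$ is separable, there is a countable set of functionals $\varphi$ with $|\varphi|\le p_1$ that separates points. Let $(\varphi_l,y_l,j_l)_{l\ge1}$ list infinitely often each triple formed by such a functional, an element of a fixed countable dense subset of $X$, and a positive integer. We choose inductively $n_l\in\Gamma_{j_l}$, increasing with $l$, and $z_l\in X_0$ such that
\begin{gather*}
p_l(z_l)<2^{-l-1},\qquad p_l(T^{n_l}z_l-y_l)<2^{-l},\\
p_l(T^{n_l}z_r)<2^{-l},\qquad p_l(T^{n_r}z_l)<2^{-l}\qquad(r<l).
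\end{gather*}
To do so, apply the criterion to a point of $Y_0$ close to $y_l$, take $n_l$ large, and take $z_l\in X_0$ close to $x^{(n_l)}$. The operator $Vx=\sum_l\varphi_l(x)z_l$ satisfies \eqref{small}, and
\[p_l\big(T^{n_l}Vx-\varphi_l(x)y_l\big)\le(l+1)2^{-l}p_1(x).\]
Let $x$ be as in the statement and choose $\varphi$ in our set with $\varphi(x)\neq0$. Along the indices $l$ for which $(\varphi_l,y_l,j_l)=(\varphi,y,j)$, we get $p_j(T^{n_l}(x+Vx)-\varphi(x)y)\to0$. As $j$ is arbitrary and the vectors $\varphi(x)y$ are dense, $x+Vx$ is hypercyclic along $\Omega$.
\end{proof}

In the opposite direction, the iterates cannot all be large on a hypercyclic subspace. The next lemma is a Fr\'echet space variant, with a crude exponent, of a theorem of M\"uller and Vr\v sovsk\'y \cite{Muller}.

\begin{lemma}\label{nec}
Let $M$ be a hypercyclic subspace for $T$ along $\{n_1<n_2<\cdots\}$, let $(p_j)$ be an increasing sequence of seminorms defining the topology of $X$, and let $q$ be a continuous seminorm. There is $R$ such that, for infinitely many $i$,
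\[q(T^{n_i}x)\le i^4p_R(x)\quad\text{for all }x\in M.\]
\end{lemma}

\begin{proof}
Otherwise there are integers $R(i)\to\infty$ and vectors $x_i\in M$, $i\ge i_0$, with $q(T^{n_i}x_i)=i^2$ and $p_{R(i)}(x_i)\le i^{-2}$. Let $x=\sum t_ix_i\in M$, where the $t_i$ are independent and uniformly distributed in $[0,1]$. When the other variables are fixed, the set of $t_i$ for which $q(T^{n_i}x)\le\sqrt i$ has diameter at most $2i^{-3/2}$. By the Borel--Cantelli lemma, $q(T^{n_i}x)\to\infty$ almost surely. Such a vector $x$ is neither zero nor hypercyclic along $\{n_i\}$.
\end{proof}

\section{Weighted shifts on K\"othe sequence spaces}

A hypercyclic weighted shift on a K\"othe space satisfies the Hypercyclicity Criterion along some set $\Omega$, and a mixing one satisfies it along $\N$ (see \cite[Section 4.1]{Karl}). Under \eqref{G} an unbounded row tends to infinity, so the summability assumption of Theorem \ref{main} holds after thinning $\Omega$. If $X$ is nuclear, it holds for $\Omega=\N$ by the Grothendieck--Pietsch criterion \cite[Chapter 28]{Meise}.

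We shall also use that the Hypercyclicity Criterion along $\Omega$ implies
\begin{equation}\label{adm}
e_n/W_n\to0\quad\text{along }\Omega .
\end{equation}
Indeed, take $y\in Y_0$ with $y_0\ne0$. Then $W_nx^{(n)}_n\to y_0$, and for large $n\in\Omega$ we have $p_j(e_n/W_n)\le p_j(x^{(n)})/|W_nx^{(n)}_n|$.

\begin{proof}[Proof of Theorem \ref{main}]
(2)$\Rightarrow$(1) follows from Proposition \ref{suff} with $\Gamma_j=\Gamma$.

(3)$\Rightarrow$(2). Since the rows of $A$ are non-decreasing, for $x\in X$ and $n\in\Gamma$ we have
\[p_j(B_w^n\Delta_\Gamma x)\le p_j\Big(\sum_{k\ge n}x_ke_k\Big),\]
which tends to $0$. We take for $M$ the image of the copy of $Z$ fixed by $\Delta_\Gamma$.

(1)$\Rightarrow$(3). Let $M$ be a hypercyclic subspace along $\Omega=\{n_1<n_2<\cdots\}$. Suppose first that $A$ has an unbounded row. By \eqref{G}, any finite product of rows is dominated by a multiple of a row. For some $j$ the sequence $(1/a_{j,n_i})_i$ is non-increasing and summable, so $i=O(a_{j,n_i})$. Hence $i^6=O(a_{r,n_i})$ for some $r$.

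Lemma \ref{nec} gives $R$ and an infinite set $I$ such that $p_1(B_w^{n_i}x)\le i^4p_R(x)$ for $x\in M$ and $i\in I$. Let $\Gamma=\{n_i:i\in I\}$. We bound the maximum defining $v_k$ by a sum and use that $p_1$ is the norm of $l^p$ or $c_0$. This gives, for $x\in M$,
\begin{equation}\label{diag}
p_1\Big(\Big(\frac{v_kx_k}{a_{r,k}}\Big)_k\Big)\le p_1(x)+\sum_{i\in I}\frac{p_1(B_w^{n_i}x)}{a_{r,n_i}}\le Cp_R(x).
\end{equation}
Fix $s\ge R$ and let $K=\{k:v_k\le2Ca_{r,k}a_{s,k}\}$. By \eqref{diag},
\[p_s\Big(\sum_{k\notin K}x_ke_k\Big)\le\tfrac12p_R(x)\le\tfrac12p_s(x)\qquad(x\in M).\]
For suitable $m$ and $C'$, every $k\in K$ satisfies $a_{s,k}\le2Ca_{r,k}a_{s,k}^2/v_k\le C'a_{m,k}/v_k$. Therefore $p_s(x)\le2C'p_m(\Delta_\Gamma x)$ on $M$. Thus $\Delta_\Gamma$ is an isomorphism on $M$ itself.

If all rows are bounded, then $X$ is $l^p$ or $c_0$. By \cite[Theorem 4.1 and Lemma 4.2]{Menet}, the existence of a hypercyclic subspace implies that $\liminf_k\max_{i\le n}\|B_w^ie_k\|\le1$ for every $n$. So there are integers $m_1<k_1<m_2<k_2<\cdots$ with $m_l\in\Omega$ and $\|B_w^ie_{k_l}\|\le2$ for $i\le m_l$. For $\Gamma=\{m_l:l\ge1\}$ we get $v_{k_l}\le2$. Hence $\Delta_\Gamma$ is an isomorphism on the closed span of the $e_{k_l}$. This span is isometric to $X$, so it contains a copy of $M$.
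\end{proof}

A form of the equivalence between (1) and (2) survives without \eqref{G}. The following statement applies, for instance, to the space of holomorphic functions on the unit disk.

\begin{prop}
Suppose that for each $j$ there is $m$ with $\sup_k(k+1)a_{j,k}/a_{m,k}<\infty$, and let $B_w$ be a mixing weighted shift on $\lambda^p(A)$ or $c_0(A)$. Up to isomorphism, the hypercyclic subspaces for $B_w$ are the closed infinite-dimensional subspaces $M$ such that, for each $j$, there is an infinite set $\Gamma_j$ along which $p_j(B_w^nx)\to0$ for all $x\in M$.
\end{prop}

\begin{proof}
One direction is Proposition \ref{suff}. For the other, $Ux=((k+1)^{-5}x_k)_k$ is an automorphism and $p_j(B_w^nUx)\le n^{-5}p_j(B_w^nx)$. By Lemma \ref{nec}, the image under $U$ of a hypercyclic subspace has the required property.
\end{proof}

\section{Hypercyclic subspaces isomorphic to a power series space}

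Theorem \ref{menet} asks for some basis vectors on which the iterates are not too large. To obtain a prescribed space $\Lambda_\infty(\alpha)$, we need one such vector at the scale of each $\alpha_i$. The proof combines a dimension count with Hall's theorem, a method due to Mityagin \cite{Mityagin}.

\begin{theorem}\label{power}
Let $B_w$ be a weighted shift on $\Lambda_\infty(\beta)$ satisfying the Hypercyclicity Criterion along $\Omega$, where $\sum_{n\in\Omega}e^{-j\beta_n}<\infty$ for some $j$. Then $\Lambda_\infty(\alpha)$ is isomorphic to a hypercyclic subspace along $\Omega$ if and only if there are an infinite set $\Gamma\subset\Omega$, a constant $C\ge1$ and pairwise distinct integers $k_i\ge0$ such that, for all $i\ge0$,
\[C^{-1}\alpha_i\le\beta_{k_i}\le C\alpha_i\qquad\text{and}\qquad|W_{k_i}/W_{k_i-n}|\le e^{C\alpha_i}\quad(n\in\Gamma,\ n\le k_i).\]
\end{theorem}

\begin{proof}
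If the condition holds, the closed span of the $e_{k_i}$ is isomorphic to $\Lambda_\infty(\alpha)$ and $\Delta_\Gamma$ is an isomorphism on it. So Theorem \ref{main} applies.

Conversely, Theorem \ref{main} gives $\Gamma$ and an operator $J:\Lambda_\infty(\alpha)\to\Lambda_\infty(\beta)$ such that $\Delta_\Gamma J$ is an isomorphism onto its range. Write $|f|_t=\sum|f_i|e^{t\alpha_i}$ and $\|x\|_t=\sum|x_k|e^{t\beta_k}$. Choose successively $r,s,t\ge1$, and then $c$, such that
\[\|Jf\|_0\le c|f|_r,\qquad|f|_{r+1}\le c\|\Delta_\Gamma Jf\|_s,\qquad\|Jf\|_{s+1}\le c|f|_t .\]
Let $K=\{k:v_k\le e^{s\beta_k}\}$ and, for $0<a\le b$, let
\[K(a,b)=\{k\in K:a/(2s)\le\beta_k\le(t+1)b\}.\]
Suppose that $f$ is supported on $\{i:a\le\alpha_i\le b\}$ and that $Jf$ vanishes on $K(a,b)$. We estimate separately the coordinates with $k\notin K$, with $\beta_k<a/(2s)$ and with $\beta_k>(t+1)b$:
\[\|\Delta_\Gamma Jf\|_s\le\|Jf\|_0+e^{a/2}\|Jf\|_0+e^{-(t+1)b}\|Jf\|_{s+1}\le3ce^{-a/2}|f|_{r+1}.\]
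Thus $f=0$ as soon as $3c^2e^{-a/2}<1$. Consequently, for some $i_0$,
\begin{equation}\label{count}
\#\{i:a\le\alpha_i\le b\}\le\#K(a,b)\qquad(\alpha_{i_0}\le a\le b).
\end{equation}

Let $F$ be a finite set of indices $i\ge i_0$. Each component of the union of the intervals $[\alpha_i/(2s),(t+1)\alpha_i]$, $i\in F$, has the form $[a/(2s),(t+1)b]$, where $a$ and $b$ are the extreme values of the $\alpha_i$ that contribute to it. Adding \eqref{count} over the components gives $\#F\le\#\bigcup_{i\in F}K(\alpha_i,\alpha_i)$. By Hall's theorem for families of finite sets \cite{Hall}, there are distinct $k_i\in K(\alpha_i,\alpha_i)$, $i\ge i_0$. They satisfy the required inequalities.

Finally, $v_n\ge|W_n|$ for $n\in\Gamma$, so the complement of $K$ is infinite by \eqref{adm}. We choose distinct $k_i$, $i<i_0$, in this complement and enlarge $C$.
\end{proof}

The two operators below are mixing and act on nuclear spaces, so we may take $\Omega=\N$.

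\begin{cor}\label{corD}
The space $\Lambda_\infty(\alpha)$ is isomorphic to a hypercyclic subspace for $D$ on $\HC$ if and only if \eqref{alphaD} holds.
\end{cor}

\begin{proof}
Here $\beta_k=k+1$ and $n!\le W_k/W_{k-n}\le2^kn!$ for $k\ge n$. Let $\Gamma$, $C$ and $(k_i)$ be as in Theorem \ref{power}. One of $k_0,\dots,k_i$ is at least $i$, so $i+1\le C\alpha_i$. For large $n\in\Gamma$, let $i$ be the last index with $C\alpha_i<\log n!$. Then $k_i<n$, so $\alpha_i\le Cn$, while $\alpha_{i+1}\ge C^{-1}\log n!$. This gives \eqref{alphaD}.

Conversely, take $k_i=i+\lceil\alpha_i\rceil$, which is comparable to $\alpha_i$. Let $\Gamma$ consist of the numbers $k_i+1$, where $i$ runs through a sequence along which $\alpha_{i+1}/(\alpha_i\log\alpha_i)$ stays away from $0$. If $n\in\Gamma$ and $k_l\ge n$, then $\log n!=O(\alpha_l)$, and Theorem \ref{power} applies.
\end{proof}

\begin{cor}
Let $B$ be the unweighted backward shift on $s$ and $|\lambda|>1$. The space $\Lambda_\infty(\alpha)$ is isomorphic to a hypercyclic subspace for $\lambda B$ if and only if $\log i=O(\alpha_i)$ and, for some $\varepsilon>0$, we have $\alpha_{i+1}\ge\varepsilon(i+e^{\varepsilon\alpha_i})$ for infinitely many $i$.
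\end{cor}

\begin{proof}
We argue in the same way with $\beta_k=\log(k+3)$. Distinctness of the $k_i$ gives $\log(i+3)\le C\alpha_i$. If $n\in\Gamma$ is large and $i$ is the last index with $C\alpha_i<n\log|\lambda|$, then $k_0,\dots,k_i<n$. Hence $i<n$ and $e^{\alpha_i/C}\le n+3$, while $n=O(\alpha_{i+1})$. For the converse, take $k_i=i+\lceil e^{\varepsilon\alpha_i}\rceil$ and let $\Gamma$ consist of the numbers $k_i+1$ for the indices $i$ in the statement.
\end{proof}

\section{Differential operators and shifts with regular weights}

For $f=\sum f_kz^k\in\HC$ and $t,u\ge0$, let $\|f\|_t=\sum|f_k|e^{tk}$ and $Q_uf=\sum_{k\ge u}f_kz^k$. Then
\begin{equation}\label{Q}
\|f-Q_uf\|_t\le e^{tu}\|f\|_0,\qquad\|Q_uf\|_t\le e^{-(t'-t)u}\|f\|_{t'}\quad(t'\ge t).
\end{equation}
We denote by $H_K$ the space of entire functions with $f_k=0$ for $k\notin K$. Let $b$ be a function from $\N$ to the non-negative integers such that $b(n)/n\to\infty$. The first notion below is a strong form of Vogt's property (DN) (see \cite[Chapter 29]{Meise}), required only along a subsequence.

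\begin{definition}
A Fr\'echet space $Z$ has \emph{$b$-gaps} if there are a continuous seminorm $p_0$ and an infinite set $\Gamma\subset\N$ such that, for every continuous seminorm $q$, there are a continuous seminorm $p$ and $C\ge1$ with
\[q(z)\le e^{Cn}p_0(z)+e^{-b(n)/C}p(z)\qquad(z\in Z,\ n\in\Gamma).\]
A set $K$ of non-negative integers is \emph{$b$-lacunary} if, for some integer $\kappa\ge1$, it is disjoint from $[\kappa n,b(n))$ for infinitely many $n$.
\end{definition}

It suffices to check the inequality for large $n\in\Gamma$, since $p$ can be enlarged. Having $b$-gaps is invariant under isomorphisms, and it passes from $Z$ to $Z\times Z$ and to closed subspaces. The main point of this section is that these abstract gaps can be turned into gaps of Taylor series.

\begin{prop}\label{embed}
A closed subspace $Z$ of $\HC$ with $b$-gaps is isomorphic to a closed subspace of $H_K$ for some $b$-lacunary set $K$.
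\end{prop}

\begin{proof}
We use the following form of the Hahn--Banach theorem: a functional dominated by a sum $p+q$ of seminorms is the sum of a functional dominated by $p$ and one dominated by $q$. Throughout the proof, $f\in Z$.

After a dilation of the variable, we may assume that $p_0$ is dominated by a multiple of $\|\cdot\|_0$. For each integer $s\ge0$ there are then positive integers $C_s,R_s$ such that $\|f\|_{s+1}\le e^{C_sn}\|f\|_0+e^{-b(n)/C_s}\|f\|_{R_s}$ for large $n\in\Gamma$. With $\varepsilon_s=1/(C_sR_s)$, \eqref{Q} yields
\begin{equation}\label{gap}
\|f\|_{s+1}\le2e^{C_sn}\|f\|_0+e^{-b(n)/C_s}\|Q_{\varepsilon_sb(n)}f\|_{R_s}.
\end{equation}
For each $s$, the quantity
\[\eta_s(n)=4e^{-n}+\big((C_0+2)n+1\big)e^{(s+1)(C_s+1)n-b(n)/C_0}\]
tends to $0$. We choose $n_j\in\Gamma$ for $j\ge R_0$, and put $b_j=b(n_j)$ and $N_j=(C_0+2)n_j$. If $(n_j)$ increases fast enough, then for all $s\le j$ we have \eqref{gap} with $n=n_j$, and
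\[\eta_s(n_j)\le2^{-j-1},\qquad j\le4N_j<b_j,\qquad(j+1)b_j\le N_{j+1}.\]
Let $I_j$ be the set of integers in $[N_j,b_j)$. We shall replace the coefficients $f_k$, $k\in I_j$, by a few functionals placed before the gap and by others placed after it.

\emph{Functionals before the gap.} By \eqref{Q} and by \eqref{gap} with $s=0$,
\[\|Q_{N_j}f\|_0\le e^{-N_j}\|f\|_1\le\tfrac12\|f\|_0+\tfrac12e^{-b_j/C_0}\|f\|_{R_0},\]
and so
\[|f_k|\le\|f\|_0\le2\sum_{i<N_j}|f_i|+e^{-b_j/C_0}\|f\|_{R_0}.\]
Hence for $k\in I_j$ there is a functional $\varphi_k$, depending only on $f_0,\dots,f_{N_j-1}$, with $|f_k-\varphi_k(f)|\le e^{-b_j/C_0}\|f\|_{R_0}$. These functionals span a space of dimension at most $N_j$. Among the bases $(\varphi_i)_{i\in S_j}$ of this space with $S_j\subset I_j$, choose one whose determinant with respect to a fixed basis has maximal modulus. Cramer's rule gives $|\varphi_k|\le\sum_{i\in S_j}|\varphi_i|$. Therefore
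\begin{equation}\label{before}
|f_k|\le\sum_{i\in S_j}|f_i|+(N_j+1)e^{-b_j/C_0}\|f\|_{R_0}\qquad(k\in I_j).
\end{equation}

\emph{Functionals after the gap.} Let $1\le s\le j$ and $k\in I_j$. Since $e^{(s+1)k}|f_k|\le\|f\|_{s+1}$, \eqref{gap} provides a functional $\psi_{s,k}$ with
\begin{equation}\label{after}
|e^{(s+1)k}f_k-\psi_{s,k}(f)|\le2e^{C_sn_j}\|f\|_0,\qquad|\psi_{s,k}(f)|\le\|Q_{\varepsilon_sb_j}f\|_{R_s}.
\end{equation}
The first inequality implies $|\psi_{s,k}(f)|\le3e^{(s+1+C_s)b_j}\|f\|_0$.

\emph{The embedding.} Let $\sigma$ map each $S_j$ injectively into the odd integers of $[2N_j,4N_j)$. For $1\le s\le j$ and $k\in I_j$, let $\tau(s,k)=2(sb_j+k)+1$, which lies between $2b_j$ and $2(s+1)b_j$. Put $M_s=(s+1+C_s)+2s(s+1)+1$ and
\[Jf=\sum_{k\notin\bigcup I_j}f_kz^{2k}+\sum_j\sum_{i\in S_j}f_iz^{\sigma(i)}+\sum_j\sum_{s=1}^j\sum_{k\in I_j}e^{-M_sb_j}\psi_{s,k}(f)z^{\tau(s,k)}.\]
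The exponents are pairwise distinct and avoid every interval $[4N_j,b_j)$. They thus form a $b$-lacunary set $K$.

To see that $J$ is continuous, fix an integer $t\ge1$. The first two sums together have $\|\cdot\|_t$-norm at most $\|f\|_{4t}$. In the third sum, a term with $s\ge t$ has norm at most $3e^{-b_j}\|f\|_0$, by the choice of $M_s$. Take $R$ such that $(R-R_s)\varepsilon_s\ge2t^2$ for all $s<t$. By \eqref{after} and \eqref{Q}, a term with $s<t$ has norm at most $e^{-b_j}\|f\|_R$. There are at most $b_j^2$ terms for each $j$, and $\sum b_j^2e^{-b_j}<\infty$.

For the lower estimate, fix $s\ge R_0$. Let $j\ge s$ and $c_j=(C_s+1)n_j$. Using \eqref{before} for $k<c_j$ and \eqref{after} for $k\ge c_j$, we obtain
\[\sum_{k\in I_j}e^{sk}|f_k|\le e^{(s+1)c_j}\sum_{i\in S_j}|f_i|+\sum_{k\in I_j}|\psi_{s,k}(f)|+\eta_s(n_j)\|f\|_{R_0}.\]
Let $t=\max\{M_s,(s+1)(C_s+1)\}$. As $\sigma(i)\ge n_j$ and $\tau(s,k)\ge b_j$, summing over $j$ gives
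\[\|f\|_s\le\|Jf\|_t+\tfrac12\|f\|_{R_0}+\sum_{R_0\le j<s}\ \sum_{k\in I_j}e^{sk}|f_k| .\]
For $s=R_0$ the last sum is empty, so $\|f\|_{R_0}$ is dominated by a continuous norm of $Jf$. For general $s$ the last sum is at most a constant times $\|f\|_{R_0}$, so the same is true of $\|f\|_s$. Thus $J$ is an isomorphism onto its range.
\end{proof}

We call a weight $w$ \emph{regular} if $\omega_k=\log|w_k|$ is positive, non-decreasing and unbounded, and $\omega_k/k^\theta$ is non-increasing for some $0<\theta<1$. The shift $B_w$ is then continuous and mixing on $\HC$. We let
\[b_w(n)=\min\{k\ge1:n\omega_k\le k\}.\]
Since $b_w(n)\ge n\omega_1$ and $b_w(n)/n\ge\omega_{b_w(n)}$, we have $b_w(n)/n\to\infty$. Changing finitely many weights gives a conjugate shift, so the regularity conditions matter only for large $k$. For example, $b_w(n)$ is comparable to $n\log n$ if $w_k=(k+1)^a$ with $a>0$, and to $n^{1/(1-\theta)}$ if $w_k=\exp(k^\theta)$.

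\begin{theorem}\label{class}
Let either $T=P(D)$, with $P$ a non-constant polynomial, and $b(n)=\lceil\log n!\rceil$, or $T=B_w$, with $w$ regular, and $b=b_w$. For an infinite-dimensional Fr\'echet space $Z$, the following are equivalent:
\begin{enumerate}[\upshape (1)]
\item $Z$ is isomorphic to a hypercyclic subspace for $T$ on $\HC$;
\item $Z$ is isomorphic to a closed subspace of $\HC$ and has $b$-gaps;
\item $Z$ is isomorphic to a closed subspace of $H_K$ for some $b$-lacunary set $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(3) is Proposition \ref{embed}.

(3)$\Rightarrow$(1). Multiplication by $e^{\lambda z}$ conjugates $P(D)$ to $P(D+\lambda)$, so in the first case we may assume that $P(0)=0$. Suppose that $K$ misses $[\kappa n,b(n))$ and let $k\in K$. If $k<\kappa n$, then $T^{\kappa n}z^k=0$. Otherwise $k\ge b(n)$. For $B_w$ we then have $n\omega_k\le k$, so $\|T^{\kappa n}z^k\|_t\le e^{(t+\kappa)k}$. For $P$ of degree $d$ we have
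\[\|T^{\kappa n}z^k\|_t\le(\|P\|_0k^d)^{\kappa n}e^{tk},\qquad\text{where }\kappa n\le k\text{ and }k^n\le e^kn!\le e^{2k}.\]
In both cases there is $L$, independent of $n$, with $\|T^{\kappa n}f\|_t\le\|Q_{\kappa n}f\|_{t+L}$ for $f\in H_K$. Thus a subsequence of the iterates tends to $0$ pointwise on $H_K$. The operator $T$ satisfies the Hypercyclicity Criterion along $\N$; for $P(D)$ this is due to Godefroy and Shapiro \cite{God}. Proposition \ref{suff} now gives (1).

(1)$\Rightarrow$(2). Let $M$ be a hypercyclic subspace. By Lemma \ref{nec} there are $R$ and an infinite set $\Gamma$ with $\|T^nf\|_0\le n^4\|f\|_R$ for $f\in M$ and $n\in\Gamma$. Put $d=\deg P$ in the first case and $d=1$ in the second. We claim that for each $s\ge1$ there is $\varepsilon>0$ such that, for large $n$ and all $f\in\HC$,
\begin{equation}\label{middle}
\sum_{2dn\le k<\varepsilon b(n)}e^{sk}|f_k|\le\|T^nf\|_0+\|f\|_0 .
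\end{equation}
Together with \eqref{Q}, this gives, for $f\in M$ and large $n\in\Gamma$,
\[\|f\|_s\le(e^{2dsn}+n^4+1)\|f\|_R+e^{-\varepsilon b(n)}\|f\|_{s+1},\]
so that $M$ has $b$-gaps with $p_0=\|\cdot\|_R$.

Let $T=B_w$ and write $b=b(n)$. For large $n$ we have $n\omega_b\ge n\omega_{b-1}>b-1\ge b/2$. If $2n\le k<\varepsilon b$ with $\varepsilon\le1$, then
\[\log|W_k/W_{k-n}|\ge n\omega_{k-n}\ge\frac{n\omega_k}2\ge\frac{n\omega_b}{2}\Big(\frac kb\Big)^\theta\ge\frac{\varepsilon^{\theta-1}k}4 .\]
For small $\varepsilon$ this is at least $sk$, which proves \eqref{middle}.

Now let $T=P(D)$ and $k\ge2dn$. Write $\lambda^k=P(\lambda)^ng(\lambda)+r(\lambda)$, with $\deg g=k-dn$ and $\deg r<dn$. Choose $\rho\ge1$ such that $|P(\lambda)|\ge1$ for $|\lambda|\ge\rho$. Then $g$ is the polynomial part of the Laurent series of $\lambda^k/P(\lambda)^n$ on this set, so its coefficients are at most $\rho^k$ in modulus. Since $\|r\|_0\le1+\|P\|_0^n\|g\|_0$, both $\|g\|_0$ and $\|r\|_0$ are at most $e^{ck}$, where $c>0$ depends only on $P$. Evaluating $D^kf=g(D)T^nf+r(D)f$ at $0$, we find
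\[|f_k|\le e^{ck}\,\frac{(k-dn)!\,\|T^nf\|_0+(dn)!\,\|f\|_0}{k!}\le\frac{e^{ck}}{n!}\big(\|T^nf\|_0+\|f\|_0\big).\]
Hence \eqref{middle} holds with $\varepsilon=1/(2(s+c+1))$.
\end{proof}

The first assertion of Theorem \ref{mainD} is the equivalence of (1) and (2) for $P(D)$. It shows that the class of spaces obtained does not depend on $P$, so the second assertion follows from Corollary \ref{corD}.

\begin{cor}
Let $P$ be a non-constant polynomial.
\begin{enumerate}[\upshape (i)]
\item No hypercyclic subspace for $P(D)$ contains a copy of $\HC$.
\item $\HC$ is the topological direct sum of two hypercyclic subspaces for $P(D)$.
\item No hypercyclic subspace for $P(D)$ contains a copy of each of the others.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Such a copy would be a hypercyclic subspace, but $\alpha_i=i+1$ fails \eqref{alphaD}.

(ii) We may assume that $P(0)=0$. Taking alternate long intervals, split the non-negative integers into two infinite $b$-lacunary sets $K_1,K_2$. Let $\pi_1,\pi_2$ be the corresponding coordinate projections. The proof of (3)$\Rightarrow$(1) gives operators $V_i$ that satisfy \eqref{small} with $p_1=\|\cdot\|_0$ and make $(I+V_i)H_{K_i}$ a hypercyclic subspace. Since $\|\pi_1f\|_0+\|\pi_2f\|_0=\|f\|_0$, the operator $V=V_1\pi_1+V_2\pi_2$ also satisfies \eqref{small}. The automorphism $I+V$ carries $H_{K_1}\oplus H_{K_2}$ to the desired decomposition.

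(iii) Suppose that a hypercyclic subspace $Z$ contains copies of both summands in (ii). Then $\HC$ embeds in $Z\times Z$ and so has $b$-gaps. By Theorem \ref{class}, this contradicts (i).
\end{proof}

\begin{remark}
Assertion (i) fails for the translation $f\mapsto f(\cdot+1)$. Its iterates tend to $0$ on $\{g(e^{-z}):g\in\HC,\ g(0)=0\}$, a closed subspace isomorphic to $\HC$, and Proposition \ref{suff} applies.
\end{remark}

\section{A weighted shift that is not mixing}

For a mixing shift on $\HC$, Theorem \ref{main} says that Montes' criterion produces every hypercyclic subspace up to isomorphism. We finish by showing that mixing cannot be replaced by hypercyclicity.

\begin{theorem}
There is a weighted shift $B_w$ on $\HC$ with a hypercyclic subspace $M$ such that, whenever $B_w$ satisfies the Hypercyclicity Criterion along $\Omega$, no hypercyclic subspace along $\Omega$ is isomorphic to $M$.
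\end{theorem}

The idea is to make each large coordinate of a vector create an approximation at a later time. The approximation times then depend on the vector.

\begin{proof}
Let $(y_i)_{i\ge1}$ be a dense sequence of polynomials and let $k_m=32^m$. We shall choose positive integers $(L_m)_{m\ge0}$ with $L_0=1$ and $|L_{m+1}-L_m|\le1$, and put
\[w_k=e^{L_m}\qquad(k_m\le k<k_{m+1}).\]
For any such choice $1\le w_k\le e^k$, so $B_w$ is continuous. Let $u_k=z^k/W_k$ and $Su_k=u_{k+1}$. Then $B_wS=I$ and $\|Sf\|_t\le e^t\|f\|_t$.

\emph{Step 1: blocks.} We claim that for each $L\ge1$ there are integers $N_L\ge1$ and $\lambda_L\ge2$, independent of the choice of $(L_m)$, with the following property. For each integer $k\ge1$ there are $N_L$ polynomials, called blocks, of the form
\[g=\sum_{\nu<\lambda_Lk}c_\nu u_\nu,\qquad|c_\nu|\le e^{\lambda_Lk/2},\]
such that, whenever $i\le L$ and $e^{-Lk}\le|\xi|\le1$, we have $\|\xi B_w^ng-y_i\|_L\le3/L$ for some block $g$ and some $0\le n<\lambda_Lk$.

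Let $d\ge1$ exceed the degrees of $y_1,\dots,y_L$, and let $Y=1+\max_{i\le L}\|y_i\|_L$. Choose $\gamma\ge e$ with $Y\sum_{h\ge1}\gamma^{-h}e^{Ldh}\le1/L$. Choose a finite subset $F$ of the closed unit disk such that, for $1\le|\zeta|\le\gamma$, some $c\in F$ satisfies $|c\zeta-1|\le1/(LY)$. The blocks are
\[g=c\sum_{h=0}^{Lk}\gamma^{Lk-h}S^{hd}y_i\qquad(c\in F,\ i\le L).\]
Their degrees are less than $2Ldk$ and their coefficients $c_\nu$ are at most $\gamma^{Lk}Ye^{d^2}$ in modulus, so any large $\lambda_L$ is suitable. Given $\xi$, take $0\le h\le Lk$ such that $\zeta=\xi\gamma^{Lk-h}$ satisfies $1\le|\zeta|\le\gamma$, and take the corresponding $c$. Then
\[\xi B_w^{hd}g=c\zeta\Big(y_i+\sum_{h'=1}^{Lk-h}\gamma^{-h'}S^{h'd}y_i\Big),\]
and the claim follows.

\emph{Step 2: the weights and the position of the blocks.} Choose an increasing sequence of positive integers $r_L$ with $2N_L\lambda_L\le32^{r_L}$. Let $(L_m)$ follow the pattern $1,2,1,2,3,2,1,2,3,4,\dots$, each value $L$ being kept for $r_{L+1}$ consecutive steps. Then $(L_m)$ is unbounded and equals $1$ infinitely often. With $l(m)=m+r_{L_m}$, we have
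\begin{equation}\label{slow}
|L_l-L_m|\le1\qquad(m\le l\le l(m)).
\end{equation}
Let $\delta_m\in\{0,1,2\}$ be the residue of $L_m$ modulo $3$, and let $P_m=(2+2\delta_m)k_{l(m)}$. If $m\ne m'$ and $l(m)=l(m')$, then $1\le|L_m-L_{m'}|\le2$, so $\delta_m\ne\delta_{m'}$. Thus the interval $[P_m,P_m+k_{l(m)})$ lies in $[2k_{l(m)},7k_{l(m)})$, is disjoint from the other intervals of this kind, and is at distance at least $k_{l(m)}$ from those on its left.

Write $L=L_m$, let $g_0,\dots,g_{N_L-1}$ be the blocks for $L$ and $k=k_m$, and put
\[G_m=\sum_{a<N_L}S^{P_m+2a\lambda_Lk_m}g_a .\]
The $a$-th term is supported on the $\lambda_Lk_m$ consecutive integers starting at $P_m+2a\lambda_Lk_m$, which we call its slot. The slots of $G_m$ lie in $[P_m,P_m+k_{l(m)})$. Each is at distance at least $\lambda_Lk_m$ from $0$ and from every slot, of any $G_{m'}$, on its left.

Suppose that $n=0$ or that $n$ lies in some slot. Let $G_{m,n}$ be the sum of the terms of $G_m$ whose slots lie entirely to the right of $n$. Then $B_w^nG_{m,n}=\sum c_\nu u_\nu$, where $\lambda_Lk_m\le\nu<k_{l(m)+1}$ and $|c_\nu|\le e^{\nu/2}$. For these $\nu$, the weights with index in $(\nu/2,\nu]$ are at least $e^{L-1}$ by \eqref{slow}, so $W_\nu\ge e^{(L-1)\nu/2}$. For each integer $t\ge0$ we obtain
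\begin{equation}\label{later}
\|B_w^nG_{m,n}\|_t\le\sum_{1\le\nu<k_{l(m)+1}}e^{(t+1-L/2)\nu}\le e^{t'k_m},\qquad t'=(t+2)\,32^{r_{2t+4}+1}.
\end{equation}
Indeed, the sum is at most $1$ if $L\ge2t+4$, and otherwise $l(m)\le m+r_{2t+4}$.

\emph{Step 3: the subspace.} Choose integers $m_j$ with $m_{j+1}\ge m_j+2$ and $L_{m_j}\to\infty$. Let $E$ be the set of the other non-negative integers, and let $\iota:\N\to E$ take each value infinitely often. Let $M_0$ be the space of entire functions $x=\sum_mx_mz^{k_m}$ such that
\[x_{m_j}=\exp(-L_{m_j}k_{m_j}/2)\,x_{\iota(j)}\qquad(j\ge1).\]
Since $L_{m_j}\to\infty$, the map $x\mapsto(x_m)_{m\in E}$ is an isomorphism of $M_0$ onto $\Lambda_\infty(\alpha)$, where $\alpha$ enumerates $(k_m)_{m\in E}$. Note that $\alpha_{i+1}\le32^2\alpha_i$.

By \eqref{later} with $n=0$, the map $Jx=x+\sum_mx_mG_m$ is continuous on $M_0$. No slot contains a power of $32$, so a coordinate projection is a left inverse of $J$. Hence $M=JM_0$ is closed and isomorphic to $\Lambda_\infty(\alpha)$.

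\emph{Step 4: $M$ is a hypercyclic subspace.} Let $x\in M_0\setminus\{0\}$ and fix $i,t\ge1$. The set $\Sigma=\{m:|x_m|\ge e^{-L_mk_m}\}$ is infinite by the definition of $M_0$. As $|x_m|^{1/k_m}\to0$, we have $L_m\to\infty$ along $\Sigma$. Take a large $m_*$ with $L_{m_*}=1$, and let $m$ be the largest element of $\Sigma$ not exceeding $m_*$. Then $m\to\infty$ with $m_*$, so we may assume that $|x_m|\le1$ and $L_m\ge\max\{3,i,t\}$. By \eqref{slow}, $l(m)<m_*$.

Step 1 with $\xi=x_m$ gives a time $n$ in a slot of $G_m$ such that $B_w^n$ sends the corresponding term of $x_mG_m$ within $3/L_m$ of $y_i$ for $\|\cdot\|_t$. The terms in earlier slots are annihilated by $B_w^n$. By \eqref{later},
\[\|B_w^nJx-y_i\|_t\le\frac3{L_m}+\sum_{m':\,\deg G_{m'}>n}|x_{m'}|e^{t'k_{m'}}+\|B_w^nx\|_t .\]
The first two terms tend to $0$ as $m_*\to\infty$. Only the indices $l>l(m)$ contribute to $B_w^nx$. For these we have $n\le k_l/4$ and
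\[\|B_w^n(x_lz^{k_l})\|_t\le|x_l|e^{(L_l+1)n+tk_l}.\]
If $l\le m_*$, then $l\notin\Sigma$ and $(L_l+1)n\le L_lk_l/2$, so this is at most $|x_l|^{1/2}e^{tk_l}$. If $l>m_*$, then $(L_l+1)n\le(2+l-m_*)k_{m_*}\le k_l$, so it is at most $|x_l|e^{(t+1)k_l}$. Both bounds are summable in $l$, and therefore $\|B_w^nx\|_t\to0$ as $m_*\to\infty$. Thus $Jx$ is hypercyclic.

\emph{Step 5: conclusion.} Suppose that $B_w$ satisfies the Hypercyclicity Criterion along $\Omega$ and that $\Lambda_\infty(\alpha)$ is isomorphic to a hypercyclic subspace along $\Omega$. Since $\alpha_{i+1}/\alpha_i$ is bounded, Theorem \ref{power} gives a constant $C$ and infinitely many $n\in\Omega$ for which some $k\in[2n,Cn]$ satisfies $W_k/W_{k-n}\le e^{Cn}$.

For such an $n$, let $k_m\le n<k_{m+1}$. The weights with index in $[n,Cn]$ are at least $e^{L_m-C'}$, where $C'$ depends only on $C$. Hence $L_m\le C+C'$, and
\[\log W_n\le nL_m+\sum_{h=1}^mhk_{m-h+1}\le(C+C'+2)n .\]
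This contradicts \eqref{adm}.
\end{proof}

\end{document}
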